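\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\hook{\upharpoonright}
\def\forces{\Vdash}
\def\Me{\mathcal M}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\ZFC{\mathsf{ZFC}}
\def\GCH{\mathsf{GCH}}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\B{\mathbb B}
\def\cc{2^{\aleph_0}}
\def\st{\mathfrak{st}}
\def\mfa{\mathfrak a}
\def\mfb{\mathfrak b}
\def\mfs{\mathfrak s}
\def\mfg{\mathfrak g}
\def\non{{\rm non}}
\def\cov{{\rm cov}}
\def\cf{{\rm cf}}
\def\ran{{\rm ran}}
\newcommand{\bv}[1]{[\![#1]\!]}

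\begin{document}

\title{The Special Tree Number and Non-Meager Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special tree number $\st$ is the least size of a non-special tree with no
uncountable branch. The main theorem of Switzer's paper on this cardinal asserts
that $\st=\kappa$ and $\cov(\Me)=\cc=\mu$ are consistent with
$\non(\Me)=\mfa=\mfs=\mfg=\aleph_1$ whenever $\kappa\leq\cf(\mu)$ and $\kappa$
has uncountable cofinality. We show that this is false for every
$\kappa>\aleph_1$, because $\non(\Me)=\aleph_1$ implies $\st=\aleph_1$. We then
prove the rest of the assertion for all such $\kappa$ and $\mu$, regular or
singular. In our model $\non(\Me)$ is $\kappa$ or $\kappa^+$, and it is $\kappa$
when $\kappa$ is a successor. The proof uses a variant of the usual specializing
forcing and needs no semimorasses.
\end{abstract}

\maketitle

\section{Introduction}

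A tree is \emph{special} if it is a union of countably many antichains. Following
Switzer \cite{Sw}, we write $\st$ for the least size of a non-special tree of
height $\omega_1$ with no uncountable branch. An example of Kurepa shows that
$\st\leq\cc$ (see \cite{To}), and Baumgartner, Malitz and Reinhardt \cite{BMR}
proved that Martin's Axiom gives equality. Koszmider \cite{Ko}, extending work of
Landver on regular values, used semimorasses to show that $\st$ can be any
cardinal of uncountable cofinality up to $\cf(\cc)$. An account of this history
is given in \cite[Section 1]{Sw}.

The purpose of \cite{Sw} is to compare $\st$ with the classical cardinal
characteristics. Its Main Theorem 1.1 (our numbering follows the arXiv version)
asserts that if $\aleph_1\leq\kappa\leq\cf(\mu)$ and $\cf(\kappa)>\omega$, then
the following is consistent:
\begin{equation}\tag{S}
\st=\kappa,\qquad \cov(\Me)=\cc=\mu,\qquad \non(\Me)=\mfa=\mfs=\mfg=\aleph_1.
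\end{equation}
We set out to simplify the proof. However, \emph{the assertion cannot be proved
as stated: $\ZFC$ refutes {\rm(S)} for every $\kappa>\aleph_1$.}

\begin{theorem}\label{zfc}
If $\non(\Me)=\aleph_1$ then $\st=\aleph_1$. More generally, $\st\leq\lambda$
whenever $\non(\Me)\leq\lambda$, $\cf(\lambda)>\omega$, and
$[\lambda]^{\aleph_0}$ has a stationary subset of size $\lambda$.
\end{theorem}

We are not aware of an earlier record of this obstruction. Our main theorem says
that it is the only one.

\begin{maintheorem}\label{main}
Assume $\GCH$, and let $\kappa,\mu$ be cardinals with
$\aleph_1\leq\kappa\leq\cf(\mu)$ and $\cf(\kappa)>\omega$. There is a cofinality
preserving forcing extension in which
\[
\st=\kappa,\qquad \cov(\Me)=\cc=\mu,\qquad \mfa=\mfs=\mfg=\aleph_1,
\]
and $\kappa\leq\non(\Me)\leq\kappa^+$. If $\kappa$ is a successor cardinal then
$\non(\Me)=\kappa$ there.
\end{maintheorem}

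For $\kappa=\aleph_1$ this is exactly (S), so the two theorems together decide
every instance of the original assertion.

\begin{corollary}
For $\kappa$ and $\mu$ as above, {\rm(S)} is consistent if and only if
$\kappa=\aleph_1$. Without the clause $\non(\Me)=\aleph_1$ it is always
consistent.
\end{corollary}

The model of \cite{Sw} does not witness even the corrected statement, since the
standard specializing forcing can add dominating reals. We use a variant whose
side conditions satisfy a compactness property. A single lemma then gives the
values of $\mfa$, $\mfs$ and $\mfg$, and regular and singular cardinals are
handled by one iteration. No result of \cite{Sw} or \cite{Ko} is used.

Several of the ideas are borrowed. The proof of Theorem \ref{zfc} runs Kurepa's
diagonal argument along a non-meager set. Our side conditions enlarge the
promises of \cite[Definition 3.4]{Sw}. Using compactness to avoid dominating
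reals goes back to Miller \cite{Mi}. The closest model for our iteration is that
of Goldstern, Mej\'ia and Shelah \cite{GMS}, who close small iterands under
limits along ultrafilter names indexed by a small family of stem patterns. The
stratification of our iteration is suggested by matrix iterations, as in
\cite{BF}. Further sources are named where they are used.

Section 2 proves Theorem \ref{zfc}. Section 3 explains what goes wrong with the
standard forcing and introduces its replacement. Section 4 proves the Main
Theorem, and Section 5 lists some questions.

We recall the cardinals involved; see \cite{Bl} for background. The least size of
a non-meager set of reals is $\non(\Me)$, and the least number of meager sets
covering the reals is $\cov(\Me)$. The least size of an infinite maximal almost
disjoint family is $\mfa$, and that of a splitting family is $\mfs$. A family
$\mathcal G\subseteq[\omega]^\omega$ is \emph{groupwise dense} if it is closed
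under infinite almost subsets and, for each partition of $\omega$ into finite
intervals, contains the union of some infinitely many of the intervals. The least
number of groupwise dense families with empty intersection is $\mfg$. All these
cardinals are uncountable, and the bounding number $\mfb$ is at most $\mfa$.

\section{Non-Special Trees from Non-Meager Sets}

A \emph{tree} is a partial order in which the set $P_t$ of strict predecessors of
each node $t$ is well ordered. A non-special tree without uncountable chains
necessarily has height $\omega_1$. We do not require trees to be rooted or
normal; Remark \ref{normal} shows that this does not affect the refutation.

Give $\lambda^\omega$ the product of the discrete topologies.

\begin{lemma}\label{baire}
If $\lambda$ is as in Theorem \ref{zfc}, there is a set
$B\subseteq\lambda^\omega$ of size at most $\lambda$ which meets every countable
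intersection of dense open subsets of $\lambda^\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq[\lambda]^{\aleph_0}$ be stationary of size $\lambda$.
For $a\in\mathcal S$ the space $a^\omega$ is a copy of Baire space, so it has a
non-meager subset $B_a$ of size at most $\lambda$. Put
$B=\bigcup_{a\in\mathcal S}B_a$. Given dense open sets $O_n$, $n<\omega$, there
are club many $a$ such that every $O_n\cap a^\omega$ is dense in $a^\omega$. For
such an $a$ in $\mathcal S$, the set $B_a$ meets $\bigcap_nO_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
The infinite countable ordinals form a club in $[\omega_1]^{\aleph_0}$, so the
first statement follows from the second. Take $B$ from Lemma \ref{baire}. Its
members are bounded in $\lambda$, and each tail of $\lambda$ has size $\lambda$.
So we can choose $b_\xi\in\xi^\omega$ for $0<\xi<\lambda$ in such a way that
every member of $B$ is some $b_\xi$.

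Let $W$ be the tree of injections $t:\alpha\to\omega$, $\alpha<\omega_1$, with
co-infinite range, ordered by inclusion. It has no uncountable chain. We define
nodes $t_\xi\in W$ for $\xi<\lambda$, together with nodes $w_\sigma\in W$ and
finite sets $F_\sigma\subseteq\omega\setminus\ran(w_\sigma)$ for
$\sigma\in\lambda^{<\omega}$. Call $t\in W$ \emph{admissible for} $\sigma$ if
$w_\sigma\subseteq t$ and $\ran(t)\cap F_\sigma=\emptyset$.

Start with $t_0=w_\emptyset=F_\emptyset=\emptyset$. Given $\sigma$ and
$\eta<\lambda$, let $t=t_\eta$ if $t_\eta$ is admissible for $\sigma$, and let
$t=w_\sigma$ otherwise. Let $k<l$ be the first two natural numbers outside
$\ran(t)\cup F_\sigma$, and put
\[
w_{\sigma^\frown\eta}=t^\frown k,\qquad F_{\sigma^\frown\eta}=F_\sigma\cup\{l\}.
\]
For $\xi>0$ put $t_\xi=\bigcup_n w_{b_\xi\hook n}$. This is a legitimate
recursion, since $t_\xi$ depends only on the $t_\eta$ with $\eta<\xi$. The range
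of $t_\xi$ misses the infinite set $\bigcup_nF_{b_\xi\hook n}$. Hence
$t_\xi\in W$, and $t_\xi$ is admissible for every $b_\xi\hook n$.

We claim that $T=\{t_\xi\mid\xi<\lambda\}$ is not special. Suppose it is the
union of antichains $A_n$, $n<\omega$. Call $\sigma$ \emph{$n$-good} if either
$w_\sigma$ properly extends a member of $A_n$, or no member of $A_n$ is
admissible for $\sigma$. If $\sigma$ is not $n$-good then some $t_\eta\in A_n$ is
admissible for it, and $\sigma^\frown\eta$ is $n$-good. So the sequences with an
$n$-good initial segment form a dense open subset of $\lambda^\omega$, and some
$b_\xi$ has an $n$-good initial segment for every $n$.

Choose $n$ with $t_\xi\in A_n$, and an $n$-good $\sigma\subseteq b_\xi$. As
$t_\xi$ is admissible for $\sigma$, the first alternative holds. Thus $w_\sigma$,
and hence $t_\xi$, properly extends a member of $A_n$. This contradicts the
assumption that $A_n$ is an antichain.
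\end{proof}

\begin{remark}\label{normal}
Close $T$ under restrictions and under a choice, for each node and each higher
countable level, of an extension in $W$ to that level. The result is rooted and
normal, as required in \cite{Sw}. It has size at most $\lambda$ and is still not
special.
\end{remark}

\begin{corollary}\label{proper}
The inequality $\st\leq\non(\Me)$ holds if $\non(\Me)<\aleph_\omega$. It also
holds in every cardinal preserving proper forcing extension of a model of $\GCH$.
\end{corollary}

\begin{proof}
Let $\lambda=\non(\Me)$, which has uncountable cofinality. For $1\leq n<\omega$
there is a stationary subset of $[\omega_n]^{\aleph_0}$ of size $\aleph_n$: to
pass from $n$ to $n+1$, take the union of such subsets of $[\alpha]^{\aleph_0}$
for $\omega_n\leq\alpha<\omega_{n+1}$. In the second case, the ground model's
$[\lambda]^{\aleph_0}$ has size $\lambda$ and remains stationary.
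\end{proof}

\section{The Specializing Forcing}

Let $\P(T)$ be the forcing of \cite{BMR}, consisting of the finite partial maps
from $T$ to $\omega$ which are injective on chains. The next proposition is not
needed later, but it explains why we do not iterate $\P(T)$. Let
$K\subseteq2^\omega$ be the set of sequences that are not eventually $0$.

\begin{proposition}\label{dominating}
Let $Y\subseteq K$, and let $T$ be a tree without uncountable chains whose first
$\omega+1$ levels form $2^{<\omega}\cup Y$. Then $\P(T)$ forces that $Y$ is
contained in a $\sigma$-compact subset of $K$.
\end{proposition}

\begin{proof}
Let $g$ be the generic map, and let $O_n$ be the open set of those
$x\in2^\omega$ such that $g(x\hook k)=n$ for some $k$. Fix $z\in2^\omega\setminus
K$ and a condition $p$. If $p$ gives no initial segment of $z$ the value $n$,
then for large $k$ the node $z\hook k$ is incomparable with every node of
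$p^{-1}(n)$, and may be given that value. By genericity $2^\omega\setminus O_n$
is a compact subset of $K$. Finally, $y\notin O_{g(y)}$ for each $y\in Y$.
\end{proof}

So $\P(T)$ makes $Y$ meager, and bounds $Y$ when $K$ is identified with Baire
space. An iteration of regular length $\kappa=\cc$ which uses $\P(T)$ for all
such trees of size less than $\kappa$ therefore forces
$\mfb=\mfa=\non(\Me)=\kappa$. The gap in \cite{Sw} is in the proof of
Theorem 4.6, which claims that certain Cohen reals $c_\xi$ stay non-meager. The
level above which these reals can be freely altered is chosen there after the
condition, so no density statement follows for a fixed $\xi$. Indeed, a stronger
condition may assign a value to $c_\xi$ itself, as a node of a later tree.

In Proposition \ref{dominating}, no condition can promise to keep the value $n$
off the branch $z$, although $z$ may be a limit of branches for which this can be
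promised. We now allow such promises.

Fix a nonempty tree $T$ without uncountable chains. Let $X=\omega\times T$ be the
disjoint union of $\omega$ copies of $T$. A set $u\subseteq X$ has \emph{width at
most $k$} if it contains no antichain of size $k+1$. A set of finite width meets
only finitely many copies of $T$. It is also countable, since each of its members
is comparable with a member of an antichain $a\subseteq u$ of largest size, and
the members of $u$ comparable with a given $x\in a$ form a chain.

\begin{definition}
Let $\U$ be a family of subsets of $X$ of finite width which is closed under
finite unions and contains all finite sets and all the sets $P_x$, $x\in X$. The
forcing $\Q(T,\U)$ consists of the pairs $(s,u)$ with $s\in[X]^{<\omega}$,
$u\in\U$ and $s\cap u=\emptyset$. We put $(s',u')\leq(s,u)$ if $s'\supseteq s$
and $u'\supseteq u$. We call $s$ the \emph{stem}, and write $A$ for the union of
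the stems in the generic filter.
\end{definition}

Conditions $(s,u)$ and $(s',u')$ are compatible exactly when
$s\cap u'=s'\cap u=\emptyset$. It follows that the generic filter consists of the
$(s,u)$ with $s\subseteq A$ and $u\cap A=\emptyset$.

\begin{lemma}\label{single}
$\Q(T,\U)$ is ccc, specializes $T$, and adds a Cohen real.
\end{lemma}

\begin{proof}
For the ccc we adapt the usual ultrafilter argument for $\P(T)$. Given conditions
$(s_\alpha,u_\alpha)$, $\alpha<\omega_1$, we may assume that each $u_\alpha$ has
width at most $k$ and that the stems form a $\Delta$-system. Its root misses
every $u_\alpha$. Fix a uniform ultrafilter on $\omega_1$, and let $u$ be the set
of $x$ which belong to $u_\beta$ for almost all $\beta$. Then $u$ has width at
most $k$, so it is countable, and some $s_\alpha$ misses $u$. Thus
$s_\alpha\cap u_\beta=\emptyset$ for almost all $\beta$. Also
$s_\beta\cap u_\alpha=\emptyset$ for all but countably many $\beta$. So two of
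the conditions are compatible.

Given $t\in T$ and a condition $(s,u)$, choose $n$ such that $s\cup u$ misses the
$n$th copy of $T$, and let $x=(n,t)$. Then $(s\cup\{x\},u\cup P_x)$ forces that
$x$ is a minimal element of $A$. Hence the antichains
$\{t\mid(n,t)\text{ is minimal in }A\}$, $n<\omega$, cover $T$. For fixed $t$ the
set $\{n\mid(n,t)\in A\}$ is Cohen generic, since a condition leaves all but
finitely many copies untouched and $\U$ contains the finite sets.
\end{proof}

\section{The Model}

Fix $\kappa$ and $\mu$ as in the Main Theorem. Until the last paragraph of this
section we assume $\kappa>\aleph_1$. Over the model of $\GCH$, add $\mu$ Cohen
subsets of $\omega_1$ with countable conditions, and then add $\kappa$ Cohen
reals. This forcing is proper and preserves cofinalities. Counting nice names
shows that the resulting model, which we call $V$, satisfies
\[
\cc=\kappa,\qquad 2^{\aleph_1}=\mu,\qquad \mu^{<\kappa}=\mu.
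\]
Let $\nu$ be the predecessor of $\kappa$ if $\kappa$ is a successor cardinal, and
let $\nu=\kappa$ otherwise.

\subsection{The Iteration}

We define a finite support ccc iteration $\langle\P_\xi\mid1\leq\xi\leq\mu\rangle$
in $V$. The first step $\P_1$ is the forcing of finite partial maps from
$\mu\times\omega$ to $2$. It adds Cohen reals $c_\alpha\in2^\omega$, $\alpha<\mu$.

At stage $\xi\geq1$ we are handed an infinite cardinal $\theta_\xi<\kappa$ and a
$\P_\xi$-name $\dot T_\xi$ for a tree on $\theta_\xi$ without uncountable chains.
Put $X_\xi=\omega\times\theta_\xi$. We shall choose a set $\U_\xi$ of at most
$\nu$ names for subsets of $X_\xi$, and force with $\Q(T_\xi,\U)$, where $\U$ is
the set of their values. We work with the dense set of conditions $p$ such that
each nontrivial $p(\xi)$, $\xi\geq1$, is a pair $(s,\dot u)$ with
$s\in[X_\xi]^{<\omega}$, $\dot u\in\U_\xi$ and
$p\hook\xi\forces s\cap\dot u=\emptyset$. Thus $|\P_\xi|=\mu$. Since
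$\mu^{<\kappa}=\mu$ and $\kappa\leq\cf(\mu)$, the usual bookkeeping ensures that
every tree in the final model which has no uncountable chain, and whose universe
is an infinite cardinal below $\kappa$, is some $T_\xi$.

The Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{En} states that
a product of at most $2^\nu$ spaces of density at most $\nu$ has density at most
$\nu$. As $\mu\leq2^\nu$, there is a set $\Phi$ of $\nu$ functions
$\varphi:\mu\to[\omega\times\nu]^{<\omega}$ such that every finite partial
function of this type extends to a member of $\Phi$.

An \emph{index} is a triple $j=(\gamma,z,\varphi)$, where $\gamma<\omega_1$,
$z\in2^\omega$ is eventually constant, and $\varphi\in\Phi$. We call $\gamma$ its
\emph{rank}. There are $\nu$ indices. We say that $j$ \emph{fits} a condition $p$
if $z$ extends the part of $c_\gamma$ specified by $p(0)$, and $\varphi(\xi)$ is
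the stem of $p(\xi)$ for each $\xi\geq1$ in the support of $p$. Every condition
is fitted by an index with any prescribed rank and any prescribed eventual value
of $z$.

Let $\B_\xi\in V$ be the Boolean completion of $\P_\xi$. We regard these algebras
as an increasing chain of complete subalgebras, and conditions as elements of
them. Along with the iteration we construct, for each index $j$, a
$\P_\xi$-name $\dot D^j_\xi$ for an ultrafilter on $\B_\xi$, forced to extend
$\dot D^j_\eta$ for $\eta<\xi$. These ultrafilters will not be generic. One
should think of $D^j_\xi$ as a copy of the generic filter in which $c_\gamma$ has
been replaced by $z$.

Call $b\in\B_\xi$ \emph{$\gamma$-safe} if $b\forces b\in\dot D^j_\xi$ for all $j$
of rank at least $\gamma$. This does not depend on the choice of $\xi$ with
$b\in\B_\xi$, and it persists when $\gamma$ increases. The $\gamma$-safe elements
are closed under finite meets and arbitrary joins.

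\begin{lemma}\label{construction}
The sets $\U_\xi$ and the names $\dot D^j_\xi$ can be chosen so that the
following hold for $1\leq\xi\leq\mu$ and every index $j=(\gamma,z,\varphi)$.
\begin{enumerate}
\item Each $b\in\B_\xi$ is $\beta$-safe for some $\beta<\omega_1$.
\item If $j$ fits $p\in\P_\xi$, then some condition forces $p\in\dot D^j_\xi$.
\item It is forced that $\bv{\dot c_\gamma(n)=z(n)}\in\dot D^j_\xi$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by recursion on $\xi$. By the ccc each element of $\B_\xi$ is a
countable join of conditions, so it is enough to check (1) for conditions.
Clause (3) needs checking only for $\xi=1$.

\medskip\noindent\underline{The first step}.
Replace $c_\gamma$ by $z$ in the generic function $\mu\times\omega\to2$, and let
$D^j_1$ be an ultrafilter containing all finite parts of the resulting function.
This gives (3). A condition is $\beta$-safe if its domain misses
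$[\beta,\omega_1)\times\omega$, which gives (1). If $j$ fits $p$ then $p$ itself
forces $p\in\dot D^j_1$.

\medskip\noindent\underline{Limit steps}.
Let $D^j_\xi$ be an ultrafilter extending $\bigcup_{\eta<\xi}D^j_\eta$. Supports
are finite, so (1) and (2) are inherited.

\medskip\noindent\underline{From $\xi$ to $\xi+1$}.
Write $X=X_\xi$, ordered as $\omega$ copies of $T_\xi$. In $V$ define
\[
X^\gamma=\{x\in X\mid\bv{x'\not<x}\text{ is $\gamma$-safe for all }x'\in X\}.
\]
Each $x$ is forced to have countably many predecessors. By the ccc, all but
countably many of the values $\bv{x'\not<x}$ are therefore $1$. So by (1), the
sets $X^\gamma$, $\gamma<\omega_1$, increase with union $X$.

For a $\P_\xi$-name $\dot u$ for a subset of $X$, let $\dot u^j$ name the set
\[
u^j=\{x\in X\mid\bv{x\in\dot u}\in D^j_\xi\}.
\]
This operation commutes with finite unions. If $\dot u$ is forced to have width
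at most $k$, then so is $\dot u^j\cap X^\gamma$, where $\gamma$ is the rank of
$j$. Indeed, suppose that $u^j\cap X^\gamma$ contains an antichain $a$ of size
$k+1$. For $x,x'\in a$ the value $\bv{x'\not<x}$ is in the generic filter and is
$\gamma$-safe, so it is in $D^j_\xi$. So is $\bv{x\in\dot u}$. But the meet of
these finitely many values is $0$.

Let $\U_\xi$ be obtained from names for the finite sets and the sets $P_x$ by
closing under finite unions and under $\dot u\mapsto\dot u^j\cap X^\gamma$ for
all indices $j=(\gamma,z,\varphi)$. We identify names forced to be equal. Then
$|\U_\xi|\leq\nu$, and each member has a fixed finite bound on its width. This
defines $\P_{\xi+1}$, which is ccc by Lemma \ref{single}.

Let $A\subseteq X$ be the set added at this stage. For $s\in[X]^{<\omega}$ and
$\dot u\in\U_\xi$ put
\[
e(s,\dot u)=\bv{s\subseteq\dot A\text{ and }\dot u\cap\dot A=\emptyset}
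\in\B_{\xi+1}.
\]
A condition $p^\frown(s,\dot u)$ equals $p\wedge e(s,\dot u)$ in $\B_{\xi+1}$. In
the extension by $\P_{\xi+1}$, define for $j=(\gamma,z,\varphi)$
\begin{align*}
A^j&=(A\cap X^\gamma)\cup(\varphi(\xi)\setminus X^\gamma),\\
E^j&=\{e(s,\dot u)\mid s\subseteq A^j\text{ and }u^j\cap A^j=\emptyset\}.
\end{align*}
The set $E^j$ is closed under finite meets. Let $e(s,\dot u)\in E^j$ and
$b\in D^j_\xi$. Since $s$ is finite and misses $u^j$, the element
$b\wedge\bv{s\cap\dot u=\emptyset}$ is in $D^j_\xi$. Any $p\in\P_\xi$ below it
gives a condition $p^\frown(s,\dot u)$ below $b\wedge e(s,\dot u)$. Hence we can
let $D^j_{\xi+1}$ be an ultrafilter containing $D^j_\xi\cup E^j$.

For (1) it suffices to treat the elements $e(s,\dot u)$. As $\dot u$ is forced to
be countable, the ccc gives a countable $Y\subseteq X$ in $V$ with
$\forces\dot u\subseteq Y$. Choose $\beta$ such that $s\cup Y\subseteq X^\beta$
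and $\bv{x\notin\dot u}$ is $\beta$-safe for all $x\in Y$. Suppose that
$e(s,\dot u)$ is in the generic filter and that $j$ has rank $\gamma\geq\beta$.
Then $s\subseteq A\cap X^\gamma\subseteq A^j$. By safety $u^j$ is included in the
true value $u$ of $\dot u$, which is a subset of $X^\gamma\setminus A$. So
$u^j\cap A^j=\emptyset$, and $e(s,\dot u)\in E^j$. Thus $e(s,\dot u)$ is
$\beta$-safe.

For (2), let $j=(\gamma,z,\varphi)$ fit $p^\frown(s,\dot u)$, so that
$\varphi(\xi)=s$. Take $r\in\P_\xi$ forcing $p\in\dot D^j_\xi$. Since
$p\leq\bv{s\cap\dot u=\emptyset}$, the condition $r$ forces
$s\cap\dot u^j=\emptyset$. Therefore
\[
r^\frown(s\cap X^\gamma,\ \dot u^j\cap X^\gamma)
\]
is a condition. It forces $s\subseteq\dot A^j$ and
$\dot u^j\cap\dot A^j=\emptyset$, and hence it forces
$p\wedge e(s,\dot u)\in\dot D^j_{\xi+1}$.
\end{proof}

From now on $G$ is $\P_\mu$-generic over $V$, and $G_\xi=G\cap\P_\xi$.

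\subsection{The Cardinals $\mfa$, $\mfs$ and $\mfg$}\label{small}

Call a set $\I$ of nonempty finite intervals of $\omega$ \emph{unbounded} if its
members have arbitrarily large minima. Say that $c\in2^\omega$ \emph{splits} $\I$
if, for each $i<2$, the set of $I\in\I$ on which $c$ is constantly $i$ is
unbounded.

\begin{lemma}\label{key}
Let $\gamma<\omega_1$, and let $\dot\I$ be forced to be an unbounded set of
intervals. If every value $\bv{I\in\dot\I}$ is $\gamma$-safe, then $\dot c_\gamma$
is forced to split $\dot\I$. Consequently, in $V[G]$ each unbounded set of
intervals is split by $c_\gamma$ for all but countably many $\gamma<\omega_1$.
\end{lemma}

\begin{proof}
Otherwise there are $p$, $i$ and $m$ such that $p$ forces that $\dot c_\gamma$ is
not constantly $i$ on any $I\in\dot\I$ with $\min I\geq m$. Choose
$j=(\gamma,z,\varphi)$ fitting $p$, with $z$ eventually $i$. By Lemma
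\ref{construction}(2) there is a generic extension in which $p\in D^j_\mu$. In
it, choose $I\in\I$ with $\min I\geq m$ on which $z$ is constantly $i$. Then
$D^j_\mu$ contains $p$, contains $\bv{I\in\dot\I}$ by safety, and contains
$\bv{\dot c_\gamma\text{ is constantly $i$ on }I}$ by Lemma
\ref{construction}(3). These three elements have meet $0$, a contradiction. The
last statement follows from Lemma \ref{construction}(1).
\end{proof}

The deductions below are familiar for Cohen reals. Compare \cite{BR} for
splitting families of this kind, and \cite[Section 5]{MST} for the argument on
$\mfg$.

\begin{theorem}\label{asg}
In $V[G]$ we have $\mfa=\mfs=\mfg=\aleph_1$.
\end{theorem}

\begin{proof}
Let $C_\gamma=c_\gamma^{-1}(1)$. Apply Lemma \ref{key} to the singletons from a
given $y\in[\omega]^\omega$. It shows that $C_\gamma$ splits $y$ for all but
countably many $\gamma<\omega_1$. Hence $\mfs=\aleph_1$.

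For $\gamma<\omega_1$ let $\mathcal G_\gamma$ be the set of $y\in[\omega]^\omega$
such that $y\subseteq^*C_\beta$ for some $\beta\in[\gamma,\omega_1)$. Lemma
\ref{key}, applied to interval partitions, shows that $\mathcal G_\gamma$ is
groupwise dense. By the previous paragraph no $y$ lies in every
$\mathcal G_\gamma$. Hence $\mfg=\aleph_1$.

For $\mfa$, fix in $V$ a partition $\{a_n\mid n<\omega\}$ of $\omega$ into
infinite sets, and bijections $\pi_\gamma:\omega\to\gamma$ for
$\omega\leq\gamma<\omega_1$. For such $\gamma$ define recursively
\[
a_\gamma=\Big\{n\ \Big|\ \exists m\leq n\ \Big([m,n]\cap C_\gamma=\emptyset
\text{ and }n\notin\bigcup_{i<m}a_{\pi_\gamma(i)}\Big)\Big\}.
\]
If $n\in a_\gamma\cap a_{\pi_\gamma(i)}$ and $n\geq i$, then the witness $m$ is
at most $i$, so $[i,n]$ misses $C_\gamma$. This holds for only finitely many $n$.
Thus the infinite sets among the $a_\gamma$, $\gamma<\omega_1$, form an infinite
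almost disjoint family.

Suppose $y\in[\omega]^\omega$ is almost disjoint from all of them. Then $y$ is
not almost covered by finitely many $a_\beta$. The same is forced of $\omega$, so
$y$ has a name $\dot y$ which is forced by every condition to have this property.
By Lemma \ref{construction}(1) and closing off, choose
$\gamma\in[\omega,\omega_1)$ such that $\bv{n\in\dot y}$ and
$\bv{n\notin\dot a_\beta}$ are $\gamma$-safe for all $n<\omega$ and
$\beta<\gamma$. Let $\dot\I$ name the set of intervals $[m,n]$ with $m\leq n$ and
$n\in\dot y\setminus\bigcup_{i<m}\dot a_{\pi_\gamma(i)}$. This set is forced to be
unbounded, and each $\bv{I\in\dot\I}$ is a finite meet of $\gamma$-safe elements.
By Lemma \ref{key}, unboundedly many $[m,n]\in\I$ miss $C_\gamma$. Their right
endpoints lie in $y\cap a_\gamma$, a contradiction. Hence $\mfa=\aleph_1$.
\end{proof}

\subsection{The Special Tree Number}

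In $V$, fix a stationary and co-stationary $S\subseteq\omega_1$. Let $R$ be the
tree of closed bounded subsets of $S$ under end extension. It has size
$\cc=\kappa$. We also regard $R$ as a forcing, with longer sets stronger. A
decreasing $\omega$-sequence in $R^n$ has a lower bound if the maxima in all
coordinates converge to the same $\delta\in S$. Applying this to generic
sequences for countable elementary submodels gives the standard fact that $R^n$
adds no countable sequences.

The next proof is Silver's branch argument, carried out in the presence of a ccc
forcing as in \cite{Un}. It replaces the appeal to semimorasses in \cite{Sw}.

\begin{lemma}\label{branch}
For $1\leq\xi\leq\mu$ and $1\leq n<\omega$, the poset $\P_\xi$ remains ccc after
forcing with $R^n$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, for all $n$ at once. The case $\xi=1$ is clear, and
limit stages follow by the $\Delta$-system lemma. For the step from $\xi$ to
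$\xi+1$, put $Q=R^n$. By Lemma \ref{single}, applied in the extension by
$Q\times\P_\xi$, it suffices to show that $T_\xi$ has no uncountable chain there.

Suppose that $(r,p)\in Q\times\P_\xi$ forces that $\dot b$ is a branch of
$\dot T_\xi$ of length $\omega_1$. Write $\dot b(\alpha)$ for its node on level
$\alpha$. Forcing with $Q\times Q\times\P_\xi$ below $(r,r,p)$ yields two versions
$\dot b_0,\dot b_1$ of this branch. Neither lies in $V[G_\xi]$, so by mutual
genericity they differ from some level on. By the inductive hypothesis $\P_\xi$
is ccc after forcing with $Q\times Q$, so in that extension we can bound this
level. Hence the set $E$ of pairs $(r_0,r_1)$ such that
\[
(r_0,r_1,p)\forces\dot b_0(\alpha)\neq\dot b_1(\alpha)
\quad\text{for some fixed }\alpha<\omega_1
\]
is dense open below $(r,r)$.

Take a countable elementary submodel $M$ of a large $H_\chi$ which contains these
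objects and has $\delta=M\cap\omega_1\in S$. Choose $r_\sigma\in Q\cap M$ for
$\sigma\in2^{<\omega}$, starting with $r_\emptyset=r$, such that
$(r_{\sigma^\frown0},r_{\sigma^\frown1})$ is in $E$ and extends
$(r_\sigma,r_\sigma)$. Arrange also that the maxima in all coordinates converge
to $\delta$ along each $x\in2^\omega$, and let $r_x$ be a lower bound of the
$r_{x\hook k}$. The witnessing levels $\alpha$ can be found in $M$, so
\[
(r_x,r_y,p)\forces\dot b_0(\delta)\neq\dot b_1(\delta)
\quad\text{whenever }x<_{\rm lex}y.
\]
For each $x$ choose $(r'_x,p_x)\leq(r_x,p)$ deciding $\dot b(\delta)$. Since
$\theta_\xi<\kappa=\cc$, the same node is chosen for uncountably many $x$. Among
these there are $x<_{\rm lex}y$ such that $p_x$ and $p_y$ have a common extension
$q$. Then $(r'_x,r'_y,q)$ forces $\dot b_0(\delta)=\dot b_1(\delta)$, a
contradiction.
\end{proof}

\begin{theorem}\label{st}
In $V[G]$ we have $\st=\kappa$.
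\end{theorem}

\begin{proof}
The bookkeeping and Lemma \ref{single} give $\st\geq\kappa$. The tree $R$ has no
uncountable chain in $V[G]$, because the union of such a chain would be a club
missing the stationary set $\omega_1\setminus S$. By Lemma \ref{branch},
$R\times\P_\mu$ preserves $\omega_1$. So forcing with $R$ over $V[G]$ adds a chain
which is still uncountable in that extension, and $R$ cannot be special in
$V[G]$.
\end{proof}

\subsection{Category}

The last lemma is the usual preservation argument for small iterands (see
\cite{JS}).

\begin{lemma}\label{luzin}
In $V[G]$ each meager set contains at most $\nu$ of the reals $c_\alpha$,
$\alpha<\mu$.
\end{lemma}

\begin{proof}
Otherwise, let $\xi$ be least such that in $V[G_\xi]$ some closed nowhere dense
set $F$ contains at least $\nu^+$ of them. The $c_\alpha$ form a Luzin set in
$V[G_1]$, so $\xi>1$. Since $F$ is coded by a real, $\xi$ is a successor or has
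countable cofinality.

If $\xi=\eta+1$, the last iterand has size at most $\nu$. So over $V[G_\eta]$, a
single condition in its generic filter forces $c_\alpha\in\dot F$ for $\nu^+$ many
$\alpha$. If $\cf(\xi)=\omega$, there is an $\eta$ with $1\leq\eta<\xi$ such that,
for $\nu^+$ many $\alpha$, a condition in $G_\eta$ forces
$\dot c_\alpha\in\dot F$. In either case $F$ has a subset in $V[G_\eta]$
consisting of at least $\nu^+$ of the $c_\alpha$. That subset is nowhere dense in
$V[G_\eta]$, contrary to the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Suppose first that $\kappa>\aleph_1$. Theorems \ref{asg} and \ref{st} give the
values of $\mfa$, $\mfs$, $\mfg$ and $\st$ in $V[G]$. Since $|\P_\mu|=\mu$ and
$\mu^{\aleph_0}=\mu$, we have $\cc=\mu$ there.

If $\nu<\mu$, Lemma \ref{luzin} shows that fewer than $\mu$ meager sets cannot
cover the $c_\alpha$, and that any $\nu^+$ of the $c_\alpha$ form a non-meager
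set. So $\cov(\Me)=\mu$ and $\non(\Me)\leq\nu^+$. If $\nu=\mu$, then $\mu$ is
regular. Every iterand adds a Cohen real, so again $\cov(\Me)=\mu$, while
$\non(\Me)\leq\cc=\nu$. In both cases Corollary \ref{proper} gives
$\non(\Me)\geq\st=\kappa$. Finally, $\nu^+$ is $\kappa$ if $\kappa$ is a successor,
and is $\kappa^+$ otherwise.

If $\kappa=\aleph_1$, force over the model of $\GCH$ with $\P_1$ alone. The first
step of Lemma \ref{construction} uses neither $\Phi$ nor any cardinal arithmetic,
so Section \ref{small} applies to $\P_1$ and gives $\mfa=\mfs=\mfg=\aleph_1$. The
$c_\alpha$ form a Luzin set of size $\mu=\cc$, so $\non(\Me)=\aleph_1$ and
$\cov(\Me)=\mu$. Theorem \ref{zfc} gives $\st=\aleph_1$.
\end{proof}

\section{Conclusion and Open Questions}

The conclusion of \cite{Sw} that $\st$ can exceed $\mfb$, $\mfa$, $\mfs$ and
$\mfg$ is correct, although it needs a different model. The conclusion that $\st$
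can exceed $\non(\Me)$ is left without a proof. By Corollary \ref{proper}, it
cannot be obtained by cardinal preserving proper forcing over a model of $\GCH$.

\begin{question}
Does $\ZFC$ prove $\st\leq\non(\Me)$?
\end{question}

When $\kappa$ is a limit cardinal our iterands may have size $\kappa$, because
they are closed under $\kappa$ many operations. This is why we determine
$\non(\Me)$ only up to one successor in that case.

\begin{question}
Can one have $\non(\Me)=\kappa$ in Main Theorem \ref{main} when $\kappa<\mu$ is a
limit cardinal, and in particular when $\kappa$ is singular?
\end{question}

\end{document}
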